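\documentclass{amsart}
\usepackage{bbm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cG{\mathcal{G}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cX{\mathcal{X}}
\def\sx{\mathbf{x}}
\def\ph{\varphi}
\def\eps{\varepsilon}
\def\sL{\sqrt{L}}
\def\ONE{{\mathbbm 1}}
\def\tONE{\tilde{\mathbbm 1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A short proof of the heat kernel based frame decomposition]
{A short proof of the heat kernel based frame decomposition of Besov and Triebel-Lizorkin spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

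\begin{abstract}
The Kerkyacharian-Petrushev frame decomposition of classical and nonclassical Besov and
Triebel-Lizorkin spaces is given a short, self-contained proof for all indices.
The kernel estimates come from the power series of $\exp(ite^{-\delta^2L})$,
the frame from a Neumann series and the Pythagorean theorem,
and the norm estimates from a single maximal inequality.
The argument also strengthens the result: the frame, which is band limited and sub-exponentially
localized, is tight, and the decomposition does not require reverse doubling.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Besov and Triebel-Lizorkin spaces owe much of their usefulness in analysis, approximation and statistics
to the fact that their norms can be read off from a sequence of coefficients.
On $\R^n$ this is the $\ph$-transform theorem of Frazier and Jawerth \cite{FJ}.
Kerkyacharian and Petrushev \cite{KP} extended it, with no restriction on the indices,
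to doubling spaces equipped with a Gaussian heat kernel.
The purpose of this article is to give a short proof of their main result,
the frame decomposition \cite[Theorems 6.10 and 7.7]{KP},
together with the existence of the frames on which it rests \cite[Proposition 4.1 and Theorem 4.3]{KP}.

The proof in \cite{KP} builds on \cite{CKP}.
It passes from the Davies-Gaffney estimate to finite speed of propagation,
and from there to a multiplier theorem with explicit constants and an algebra of localized kernels.
A Marcinkiewicz-Zygmund inequality and a sampling theorem then give one frame,
and a dual frame is obtained by combining $L^2$ bounds with kernel bounds.
The same scheme is followed for homogeneous spaces in \cite{GKKP}.
Liu, Yang and Yuan \cite{LYY} work instead with complex time heat kernel bounds
and a discrete Calder\'on formula on Christ cubes.
Tight band limited frames are known when products of band limited functions are band limited,
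so that cubature formulas apply; see \cite{GP}, \cite[\S4.4]{KP} and, recently, \cite{Bui}.
None of these tools is needed below.

We work in {\bf the setting} of \cite{KP}.

I. $(M,\rho)$ is a locally compact metric space with a Radon measure $\mu$. Writing $|E|:=\mu(E)$, we assume
\begin{equation}\label{doubling}
0<|B(x,2r)|\le c_0|B(x,r)|<\infty,\qquad x\in M,\ r>0,
\end{equation}
and set $d:=\log_2c_0>0$.

II. $L$ is a nonnegative self-adjoint operator on $L^2(M,\mu)$, and $e^{-tL}$ has a real symmetric kernel
$p_t(x,y)$ with the following properties for $0<t\le1$.

$\bullet$ {\em Gaussian bound}:
\begin{equation}\label{gauss}
|p_t(x,y)|\le \frac{C^\star\exp\{-c^\star\rho^2(x,y)/t\}}{\big(|B(x,\sqrt t)||B(y,\sqrt t)|\big)^{1/2}}.
\end{equation}

$\bullet$ {\em H\"older continuity}: for some $\alpha>0$ and all $\rho(y,y')\le\sqrt t$,
\begin{equation}\label{holder}
|p_t(x,y)-p_t(x,y')|\le\Big(\frac{\rho(y,y')}{\sqrt t}\Big)^\alpha
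\frac{C^\star\exp\{-c^\star\rho^2(x,y)/t\}}{\big(|B(x,\sqrt t)||B(y,\sqrt t)|\big)^{1/2}}.
\end{equation}

$\bullet$ {\em Markov property}: $\int_Mp_t(x,y)\,d\mu(y)=1$.

\noindent
One supplementary statement, Theorem~\ref{thm:frame}(e), also assumes the {\em reverse doubling condition}:
for some $c_*>1$,
\begin{equation}\label{reverse}
|B(x,2r)|\ge c_*|B(x,r)|,\qquad x\in M,\ 0<r\le\tfrac13\diam M .
\end{equation}

{\bf The results} are Theorems~\ref{thm:frame} and \ref{thm:main}.
The first provides a band limited frame $\{\psi_\xi\}$ of sub-exponential localization which is its own dual.
We know of no earlier tight frame of this kind in the general setting.
The second is the decomposition of the four scales $B^s_{pq}$, $\tilde B^s_{pq}$, $F^s_{pq}$, $\tilde F^s_{pq}$.
It is proved for every pair of localized band limited dual systems, so it covers the frames of \cite{KP} as well.
For our frame and $f\in\tilde B^s_{pq}$ it gives, for instance,
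$$
\|f\|_{\tilde B^s_{pq}}\sim\Big(\sum_{j\ge0}\Big[\sum_{\xi\in\cX_j}
\big(|B(\xi,b^{-j})|^{-s/d}\|\langle f,\psi_\xi\rangle\psi_\xi\|_p\big)^p\Big]^{q/p}\Big)^{1/q},
$$
which in \cite{KP} is obtained under \eqref{reverse}.
The other topics of \cite{KP}, such as the semigroup characterizations and nonlinear approximation,
are not treated here.

{\bf The proof} has three ingredients, each with a history.
\begin{enumerate}
\item[(i)] We regard $\ph(\delta\sL)$ as a function of the bounded operator $P=e^{-\delta^2L}$ and expand it in $e^{itP}$.
This is the method of Dixmier \cite{Dix} and Hulanicki \cite{Hul}, used with sub-exponential weights on groups in \cite{DLM}.
For the link between Gevrey regularity and sub-exponential decay see also \cite{BGK}.
\item[(ii)] A band limited function is recovered from its local averages by a Neumann series,
as in the sampling theory of Feichtinger and Gr\"ochenig \cite{FG}.
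Tight localized frames were obtained by a square root in \cite{NS,RVV},
for spaces with a localized reproducing kernel.
Spectral projectors need not have such kernels, so we take the square root on the step functions instead.
\item[(iii)] Peetre's maximal inequality \cite{Pe} is proved by the device of Str\"omberg and Torchinsky \cite{ST},
in a form that applies to step functions and band limited functions alike.
Analysis and synthesis then become the same estimate.
\end{enumerate}
The nets, the spaces and the outline of the last section follow \cite{FJ,KP}, but no result of \cite{CKP,KP} is used.
Beyond basic operator theory we quote only the Fefferman-Stein inequality,
Whitney's theorem on even functions, and elementary properties of Gevrey classes.

\smallskip\noindent
{\bf The organization} is as follows.
Section~2 contains the preliminaries and \S3 the functional calculus.
The frame is constructed in \S4, distributions are expanded in \S5, and the decomposition theorem is proved in \S6.

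\smallskip\noindent
{\bf Notation.}
We fix a point $x_0\in M$ and an exponent $0<\beta<1$.
A function has {\em polynomial growth} if it is bounded by $c(1+\rho(\cdot,x_0))^n$ for some $c,n$.
For a closed set $K\subset[0,\infty)$, $\Sigma_K\subset L^2$ is the range of $\ONE_K(\sL)$.
An integral operator and its kernel share a symbol, and continuous representatives are used whenever they exist.
Constants may depend on the setting and on the fixed parameters, but not on the scale or on the points involved,
unless this is indicated.

\section{Background}

\subsection{The maximal operator}
By \eqref{doubling}, $|B(x,\lambda r)|\le c_0\lambda^d|B(x,r)|$ for $\lambda\ge1$, and so
\begin{equation}\label{vol}
|B(x,\delta)|\le c_0\big(1+\rho(x,y)/\delta\big)^d|B(y,\delta)|.
\end{equation}
Let $\cM_rh(x):=\sup_{B\ni x}\big(|B|^{-1}\int_B|h|^r\,d\mu\big)^{1/r}$.
This operator is bounded on $L^p$ for $r<p\le\infty$.
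For $0<p<\infty$, $0<q\le\infty$ and $r<\min\{p,q\}$ it obeys the Fefferman-Stein inequality \cite{GLY}
\begin{equation}\label{FS}
\big\|\,\|\{\cM_rh_\nu\}\|_{\ell^q}\big\|_p\le c\,\big\|\,\|\{h_\nu\}\|_{\ell^q}\big\|_p .
\end{equation}
Using \eqref{vol} and summing over dyadic annuli about $x$, we get
\begin{equation}\label{annuli}
\int_M\frac{|h(u)|\,d\mu(u)}{|B(u,\delta)|\,(1+\rho(x,u)/\delta)^{2d+1}}\le c\,\cM_1h(x).
\end{equation}

\subsection{Localized kernels}
By a {\em gauge} we mean one of the increasing subadditive functions
$\omega(t)=\kappa t$, $\kappa t^\beta$ or $\sigma\log(1+t)$, where $\kappa>0$ and $\sigma\ge3d+1$. Set
$$
E^\omega_\delta(x,y):=\frac{\exp\{-\omega(\rho(x,y)/\delta)\}}{\big(|B(x,\delta)||B(y,\delta)|\big)^{1/2}} .
$$
We write $E_{\delta,\kappa}$ for this function when $\omega(t)=\kappa t^\beta$,
and $D_{\delta,\sigma}$ when $\omega(t)=\sigma\log(1+t)$.
Note that $D_{\delta,\sigma}\sim D_{\delta',\sigma}$ if $\delta\sim\delta'$,
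and that a factor $(1+\rho(x,y)/\delta)^n$ is absorbed by lowering $\sigma$ or halving $\kappa$.
From \eqref{vol} and from \eqref{annuli} with $h=1$ we have
\begin{gather}
E_\delta^\omega(x',y)\sim E_\delta^\omega(x,y)\quad\text{if }\rho(x,x')\le2\delta,\label{shift}\\
\|E^\omega_\delta(\cdot,y)\|_1\le c,\qquad
\|E_{\delta,\kappa}(\cdot,y)\|_p\le c|B(y,\delta)|^{1/p-1},\quad0<p\le\infty.\label{Enorm}
\end{gather}
By Schur's test, a kernel bounded by $aE_\delta^\omega$ defines an operator of norm at most $ca$
on every $L^p$, $1\le p\le\infty$.
Also, if $\delta\le1$, $N\ge0$ and $\sigma\ge N+3d+1$, the triangle inequality and \eqref{Enorm} give
\begin{equation}\label{decay}
\int_MD_{\delta,\sigma}(x,y)(1+\rho(y,x_0))^{-N}d\mu(y)\le c(1+\rho(x,x_0))^{-N}.
\end{equation}

\begin{lemma}\label{lem:comp}
For every gauge $\omega$ there is a constant $c\ge1$ such that
$$
\int_ME^{2\omega}_\delta(x,u)E^\omega_\delta(u,y)\,d\mu(u)\le cE^\omega_\delta(x,y).
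$$
Hence $|K|\le aE_\delta^{2\omega}$ implies $|K^k|\le(ca)^kE_\delta^\omega$ for the kernels of all powers $K^k$, $k\ge1$.
\end{lemma}

\begin{proof}
By subadditivity the integrand is at most
$E^\omega_\delta(x,y)|B(u,\delta)|^{-1}e^{-\omega(\rho(x,u)/\delta)}$.
Apply \eqref{annuli} with $h=1$. The second claim follows by induction.
\end{proof}

\subsection{Nets}\label{sec:nets}
Given $b>1$ and $0<\gamma<1$, let $\cX_j$, $j\ge0$, be a maximal $\gamma b^{-j}$-separated subset of $M$.
By doubling it has finitely many points in each ball.
Let $\{A_\xi\}_{\xi\in\cX_j}$ be a measurable partition of $M$ with
$$
B(\xi,\gamma b^{-j}/2)\subset A_\xi\subset B(\xi,\gamma b^{-j});
$$
for example, assign each point to a nearest element of $\cX_j$.
Then $|A_\xi|\sim|B(x,b^{-j})|$ for $x\in A_\xi$, with constants depending on $\gamma$.
We put $\tONE_\xi:=|A_\xi|^{-1/2}\ONE_{A_\xi}$ and let $\cX$ be the disjoint union of the sets $\cX_j$.
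In formulas involving $\xi$, the letter $j$ denotes the level of $\xi$.

\subsection{Cut-off functions}
Let $\cC$ be the class of real even functions in $C_0^\infty(\R)$.
By Whitney's theorem \cite{Wh}, these are exactly the functions $h(\lambda^2)$ with real $h\in C_0^\infty(\R)$.

Fix $1<\tau<1/\beta$. The Gevrey class $G^\tau$ consists of the smooth $h$ such that
$|h^{(k)}|\le C^{k+1}k!^\tau$ for all $k$, with $C$ locally bounded.
It is an algebra, it contains the real analytic functions and is stable under composition with them on either side,
and it contains cut-off functions for any interval.
If $F\in G^\tau$ has compact support, then $|\hat F(t)|\le Ce^{-\eps|t|^{1/\tau}}$ for some $C,\eps>0$.
See \cite[\S\S1.4--1.6]{Ro} for these facts.

Let $\cG\subset\cC$ be the class of functions $h(\lambda^2)$ with $h\in G^\tau$ real and compactly supported.
Both $\cC$ and $\cG$ are stable under products, dilations, and multiplication by $\lambda^2$ or $e^{\lambda^2}$.
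Choose $\chi\in G^\tau$ with $0\le\chi\le\pi/2$, $\chi=0$ on $[-1,1]$ and $\chi=\pi/2$ outside $(-4,4)$, and set
$$
\Phi(\lambda):=\cos\chi(\lambda^2).
$$
Then $\Phi\in\cG$, $\Phi=1$ on $[0,1]$ and $\Phi=0$ on $[2,\infty)$.

\section{Smooth functional calculus}

\begin{theorem}\label{thm:calc}
Let $\ph\in\cC$ and $0<\delta\le1$. Then $\ph(\delta\sL)$ has a real, symmetric, continuous kernel with the following properties.

$(a)$ $|\ph(\delta\sL)(x,y)|\le c_\sigma D_{\delta,\sigma}(x,y)$ for every $\sigma$.

$(b)$ If $\ph\in\cG$, then for every $\kappa>0$ we have $|\ph(\delta\sL)(x,y)|\le c_\kappa E_{\delta,\kappa}(x,y)$ and
$$
|\ph(\delta\sL)(x,y)-\ph(\delta\sL)(x,y')|\le c_\kappa\Big(\frac{\rho(y,y')}\delta\Big)^\alpha E_{\delta,\kappa}(x,y)
\quad\text{if }\rho(y,y')\le\delta .
$$

$(c)$ $\theta(\delta\sL)\big[\ph(\delta\sL)(\cdot,y)\big]=(\theta\ph)(\delta\sL)(\cdot,y)$
if $\theta\in\cC$ or $\theta(\lambda)=\lambda^{2m}$, $m\in\mathbb N$.

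$(d)$ $\int_M\ph(\delta\sL)(x,y)\,d\mu(y)=\ph(0)$.
\end{theorem}

\begin{proof}
Put $P:=e^{-\delta^2L}$, $P_y:=p_{\delta^2}(\cdot,y)$ and $v:=(|B(x,\delta)||B(y,\delta)|)^{-1/2}$.
By \eqref{gauss}, \eqref{holder} and \eqref{Enorm}, $\|P_y\|_2\le c|B(y,\delta)|^{-1/2}$
and the map $y\mapsto P_y$ is continuous into $L^2$.
So for every bounded operator $T$ on $L^2$, the operator $PTP$ has the continuous kernel $\langle TP_y,P_x\rangle$.

Write $\ph(\lambda)=h(\lambda^2)$ and $F(u):=u^{-2}h(-\log u)$.
Then $F\in C_0^\infty(0,\infty)$, and $F\in G^\tau$ if $\ph\in\cG$.
Since $\ph(\delta\sL)=PF(P)P$, Fourier inversion gives
\begin{equation}\label{dixmier}
\ph(\delta\sL)(x,y)=\frac1{2\pi}\int_\R\hat F(t)k_t(x,y)\,dt,\qquad k_t(x,y):=\langle e^{itP}P_y,P_x\rangle .
\end{equation}
We have two bounds for $k_t$. As $e^{itP}$ is unitary, $|k_t(x,y)|\le cv$.
On the other hand, \eqref{gauss} and Lemma~\ref{lem:comp} with $\omega(t)=t$ give
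$|P^k(x,y)|\le A^kve^{-\rho(x,y)/\delta}$ for some constant $A$, whence
\begin{equation}\label{series}
|k_t(x,y)|=\Big|\sum_{k\ge0}\frac{(it)^k}{k!}P^{k+2}(x,y)\Big|\le A^2ve^{A|t|-\rho(x,y)/\delta}.
\end{equation}
Use the first bound if $\rho(x,y)/\delta\le2A|t|$.
Otherwise use the second, which is then at most $A^2ve^{-\rho(x,y)/2\delta}$.
For $\omega(t)=\sigma\log(1+t)$ and for $\omega(t)=\kappa t^\beta$ we obtain
$$
|k_t(x,y)|\le ce^{\omega(2A|t|)}E^\omega_\delta(x,y).
$$
The function $\hat F(t)e^{\omega(2A|t|)}$ is integrable for the first gauge.
If $\ph\in\cG$ it is integrable for the second too, because $\beta<1/\tau$.
This proves (a) and the first half of (b).

Next, with $\ph^\sharp(\lambda):=e^{\lambda^2}\ph(\lambda)$, we have
$\ph(\delta\sL)(\cdot,y)=PF(P)P_y=\ph^\sharp(\delta\sL)P_y$. This gives (c).
It also shows that the difference in (b) equals $\ph^\sharp(\delta\sL)(P_y-P_{y'})(x)$.
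The bound for it follows from the first half of (b) for $\ph^\sharp$, \eqref{holder} and Lemma~\ref{lem:comp}.

Finally, by the Markov property the series in \eqref{series} integrates to $\int_M k_t(x,y)\,d\mu(y)=e^{it}$.
So \eqref{dixmier} integrates to $F(1)=\ph(0)$.
\end{proof}

\section{Construction of frames}

\begin{theorem}\label{thm:frame}
Let $\kappa>0$ and $b\ge2$. If $\gamma$ is small enough, then for any nets and partitions as in \S\ref{sec:nets}
there are real functions $\{\psi_\xi\}_{\xi\in\cX}$ with the following properties.

$(a)$ {\rm Tight frame:} $\sum_{\xi\in\cX}|\langle f,\psi_\xi\rangle|^2=\|f\|_2^2$ for all $f\in L^2$.

$(b)$ {\rm Spectral localization:} $\psi_\xi\in\Sigma_{[0,b]}$ if $j=0$, and $\psi_\xi\in\Sigma_{[b^{j-1},b^{j+1}]}$ if $j\ge1$.

$(c)$ {\rm Space localization:} for all integers $m\ge0$ and for $\rho(x,x')\le b^{-j}$,
\begin{align*}
|L^m\psi_\xi(x)|&\le c_mb^{2jm}|B(\xi,b^{-j})|^{-1/2}\exp\{-\kappa(b^j\rho(x,\xi))^\beta\},\\
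|\psi_\xi(x)-\psi_\xi(x')|&\le c(b^j\rho(x,x'))^\alpha|B(\xi,b^{-j})|^{-1/2}\exp\{-\kappa(b^j\rho(x,\xi))^\beta\}.
\end{align*}

$(d)$ {\rm Representation:} $f=\sum_{j\ge0}\big(\sum_{\xi\in\cX_j}\langle f,\psi_\xi\rangle\psi_\xi\big)$ in $L^p$
for $f\in L^p$, $1\le p\le\infty$.
For $p=\infty$, $f$ is assumed uniformly continuous and the inner sums are taken pointwise.

$(e)$ {\rm Norms:} if \eqref{reverse} holds, $\diam M>0$ and $b$ is large enough, then
$\|\psi_\xi\|_p\sim|B(\xi,b^{-j})|^{1/p-1/2}$ for $0<p\le\infty$.
\end{theorem}

\subsection{The construction: proof of (a)--(c)}
Let $\Psi(\lambda):=\Phi(\lambda)\sin\chi(b^2\lambda^2)$.
Then $\Psi\in\cG$, $\Psi$ vanishes for $|\lambda|\notin[b^{-1},2]$, and $\Psi^2(\lambda)=\Phi^2(\lambda)-\Phi^2(b\lambda)$.
With $\Psi_0:=\Phi$ and $\Psi_j:=\Psi(b^{-j}\cdot)$ for $j\ge1$,
\begin{equation}\label{unity}
\sum_{j=0}^n\Psi_j^2(\lambda)=\Phi^2(b^{-n}\lambda),\qquad\sum_{j\ge0}\Psi_j^2(\lambda)=1 .
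\end{equation}

Fix $j$ and put $\delta:=b^{-j}$. We take $\gamma\le1/2$ and keep the constants independent of $\gamma$.
Let $Q$ be the orthogonal projection onto the closed span of the orthonormal system $\{\tONE_\xi\}_{\xi\in\cX_j}$;
it replaces a function by its averages over the sets $A_\xi$. Define
\begin{gather*}
\Theta:=\Phi(b^{-j-1}\sL),\qquad R:=(I-Q)\Theta,\qquad S:=\sum_{k\ge1}R^k,\\
H:=QS^*SQ,\qquad W:=(I+H)^{1/2}=I+\sum_{k\ge1}\binom{1/2}{k}H^k .
\end{gather*}

We check that these series converge.
For $x\in A_\xi$, the kernel $R(x,y)$ is the average over $u\in A_\xi$ of $\Theta(x,y)-\Theta(u,y)$.
So $|R|\le c\gamma^\alpha E_{\delta,8\kappa}$ by Theorem~\ref{thm:calc}(b).
By \eqref{shift}, multiplication by $Q$ on either side preserves such bounds.
For small $\gamma$, three applications of Lemma~\ref{lem:comp} therefore give
\begin{equation}\label{small}
|S|\le c\gamma^\alpha E_{\delta,4\kappa},\qquad|H|\le c\gamma^{2\alpha}E_{\delta,2\kappa},\qquad
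|W-I|\le c\gamma^{2\alpha}E_{\delta,\kappa},
\end{equation}
and both series converge in operator norm on $L^2$.
The operator $W$ is self-adjoint and commutes with $Q$, since $H$ has these properties.
The frame elements are
\begin{equation}\label{psi}
\psi_\xi:=\Psi_j(\sL)\,W\tONE_\xi,\qquad\xi\in\cX_j .
\end{equation}
Part (b) is then clear.

To prove (a), let $g:=\Psi_j(\sL)f$. Then $\Theta g=g$, so $(I-R)g=Qg$, that is,
\begin{equation}\label{recover}
g=Qg+SQg .
\end{equation}
The two terms are orthogonal, because $SQg=(I-Q)g$. Hence
$$
\|g\|_2^2=\|Qg\|_2^2+\|SQg\|_2^2=\langle(I+H)Qg,Qg\rangle=\|WQg\|_2^2=\|QWg\|_2^2 .
$$
The last expression is $\sum_{\xi\in\cX_j}|\langle g,W\tONE_\xi\rangle|^2$. Thus
\begin{equation}\label{level}
\sum_{\xi\in\cX_j}|\langle f,\psi_\xi\rangle|^2=\|\Psi_j(\sL)f\|_2^2,
\end{equation}
and (a) follows from \eqref{unity}.

For (c), note that \eqref{small} and \eqref{shift} give
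$|W\tONE_\xi-\tONE_\xi|\le c\gamma^{2\alpha}|A_\xi|^{1/2}E_{\delta,\kappa}(\cdot,\xi)$.
So if $|K(u)|\le E_{\delta,2\kappa}(x,u)$, then by Lemma~\ref{lem:comp}, \eqref{shift} and \eqref{vol}
$$
\Big|\int_MK\,W\tONE_\xi\,d\mu\Big|\le c|A_\xi|^{1/2}E_{\delta,\kappa}(x,\xi)
\le c|B(\xi,\delta)|^{-1/2}e^{-\frac\kappa2(\rho(x,\xi)/\delta)^\beta}.
$$
By Theorem~\ref{thm:calc}(b), this applies to constant multiples of $[(\delta^2L)^m\Psi_j(\sL)](x,\cdot)$
and of $(\rho(x,x')/\delta)^{-\alpha}[\Psi_j(\sL)(x,\cdot)-\Psi_j(\sL)(x',\cdot)]$.
We get (c) with $\kappa/2$ in place of $\kappa$, which suffices since $\kappa$ is arbitrary. \qed

\subsection{Convergence and norms: proof of (d) and (e)}
These two supplements are not used later, and only they depend on the Markov property.

(d) By (c), \eqref{shift} and Lemma~\ref{lem:comp},
$\sum_{\xi\in\cX_j}|\psi_\xi(x)\psi_\xi(y)|\le cD_{b^{-j},\sigma}(x,y)$.
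By \eqref{level} and polarization, the same sum without absolute values is the kernel of $\Psi_j^2(\sL)$.
By dominated convergence and \eqref{unity}, the levels $j\le n$ add up to $K_nf$, where $K_n:=\Phi^2(b^{-n}\sL)$.
By Theorem~\ref{thm:calc} the operators $K_n$ are uniformly bounded on $L^p$, and
$$
\int_MK_n(x,y)\,d\mu(y)=1,\qquad\int_{\rho(x,y)>\eta}|K_n(x,y)|\,d\mu(y)\le cb^{-n}/\eta .
$$
So $K_nf\to f$ uniformly if $f$ is bounded and uniformly continuous.
If $f$ is continuous with compact support, \eqref{decay} supplies a majorant in $L^p$, and $K_nf\to f$ in $L^p$.
Such $f$ are dense in $L^p$ for $p<\infty$.

(e) Suppose that $\|g\|_p\le c_p\,a\,v^{1/p}$ for all $0<p\le\infty$, with some $a,v>0$,
and that the reverse inequality holds for one finite $p$.
Since $\log\|g\|_p$ is convex in $1/p$, the reverse inequality then holds for all $p$.
In view of (c), it therefore suffices to bound $\|\psi_\xi\|_2$ from below.

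By Theorem~\ref{thm:calc}(d), $\|\Phi(\delta\sL)(\cdot,\xi)\|_1\ge1$.
So the same principle and \eqref{Enorm} give
$$
c_1|B(\xi,\delta)|^{-1}\le\|\Phi(\delta\sL)(\cdot,\xi)\|_2^2\le c_2|B(\xi,\delta)|^{-1},\qquad0<\delta\le1,
$$
with $c_1,c_2$ independent of $b$.
As $\|\ph(\delta\sL)(\cdot,\xi)\|_2^2=\ph^2(\delta\sL)(\xi,\xi)$, for $j\ge1$ we obtain
$$
\|\Psi_j(\sL)(\cdot,\xi)\|_2^2\ge\frac{c_1}{|B(\xi,b^{-j})|}-\frac{c_2}{|B(\xi,b^{1-j})|}\ge\frac{c_1}{2|B(\xi,b^{-j})|}
$$
once $b$ is large. Indeed, \eqref{reverse} gives $|B(\xi,b^{1-j})|\ge c_*^k|B(\xi,b^{-j})|$
whenever $2^k\le b\min\{1,\frac13\diam M\}$.
The final bound holds for $j=0$ too, since $\Psi_0=\Phi$.
On the other hand, \eqref{small} and Theorem~\ref{thm:calc}(b) show that
$$
\big|\psi_\xi-|A_\xi|^{1/2}\Psi_j(\sL)(\cdot,\xi)\big|\le c\gamma^\alpha|A_\xi|^{1/2}E_{b^{-j},\kappa}(\cdot,\xi),
$$
with $c$ independent of $\gamma$.
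For small $\gamma$, \eqref{Enorm} now yields $\|\psi_\xi\|_2^2\ge c|A_\xi|/|B(\xi,b^{-j})|\sim1$. \qed

\begin{remark}\label{rem:needlets}
The first frame of \cite{KP} has the explicit form $\psi^\circ_\xi=|A_\xi|^{1/2}\Psi_j^\circ(\sL)(\cdot,\xi)$,
where $\Psi_0^\circ=\Phi$ and $\Psi_j^\circ=\Phi(b^{-j}\cdot)-\Phi(b^{1-j}\cdot)$.
The same argument gives a dual for it.
In the definition of $R$, replace $Q$ by $Q^\circ g:=\sum_{\xi\in\cX_j}g(\xi)\ONE_{A_\xi}$.
The bound for $R$ is unchanged, and \eqref{recover} for $g=\Psi_j^\circ(\sL)f$ becomes
$g=\sum_{\xi\in\cX_j}\langle f,\psi_\xi^\circ\rangle(I+S)\tONE_\xi$.
Let $\Gamma_0:=\Phi(b^{-1}\cdot)$ and $\Gamma_j:=\Phi(b^{-j-1}\cdot)-\Phi(b^{2-j}\cdot)$, so that $\Gamma_j(\sL)g=g$.
Then $\tilde\psi_\xi^\circ:=\Gamma_j(\sL)(I+S)\tONE_\xi$ is a band limited dual system,
and it satisfies (c) by the proof above.
\end{remark}

\section{Distributions}

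\subsection{Test functions}
Let $\cD$ be the space of all $\phi\in\bigcap_mD(L^m)$ such that
$$
\cP_N(\phi):=\max_{0\le m\le N}\big\|(1+\rho(\cdot,x_0))^NL^m\phi\big\|_\infty<\infty\quad\text{for all }N.
$$
It is complete, because these norms dominate the norms $\|L^m\phi\|_2$ and $L$ is closed.
Its dual is $\cD'$, and $\langle f,\phi\rangle:=f(\bar\phi)$.

When $\mu(M)<\infty$, the seminorms $\|L^m\phi\|_2$ are used in \cite{KP} instead. They define the same space.
First, $M$ is bounded: if $\rho(x,x_0)=r$, then $B(x,r/2)$ lies outside $B(x_0,r/2)$
and has measure at least $c|B(x_0,r)|$, which is impossible for large $r$.
Hence $\|e^{-tL}\|_{2\to\infty}\le c\max\{1,t^{-d/4}\}$ by \eqref{gauss}.
So $(I+L)^{-n}=c_n\int_0^\infty t^{n-1}e^{-t}e^{-tL}dt$ maps $L^2$ into $L^\infty$ for $n>d/4$.

Let $\ph\in\cC$ and $0<\delta\le1$. By Theorem~\ref{thm:calc} and \eqref{decay}, $\ph(\delta\sL)$ maps $\cD$ into $\cD$, and
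\begin{equation}\label{column}
\cP_N\big(\ph(\delta\sL)(\cdot,x)\big)\le c_{N,\delta}(1+\rho(x,x_0))^{N+d}.
\end{equation}
For $f\in\cD'$ we may therefore define $\ph(\delta\sL)f(x):=\langle f,\ph(\delta\sL)(\cdot,x)\rangle$.

\subsection{Frame expansions}
From now on $b>1$ and $0<\gamma<1$ are arbitrary.

\begin{definition}\label{def:adm}
A system $\{\psi_\xi\}_{\xi\in\cX}$ of real continuous functions is {\em admissible} if
$\psi_\xi\in\Sigma_{[0,b^2]}$ for $j=0$, $\psi_\xi\in\Sigma_{[b^{j-2},b^{j+2}]}$ for $j\ge1$, and
\begin{equation}\label{adm}
|\psi_\xi(x)|\le c_\sigma|A_\xi|^{-1/2}(1+b^j\rho(x,\xi))^{-\sigma}\quad\text{for every }\sigma .
\end{equation}
Two admissible systems are {\em dual} if
$\langle\phi,\phi'\rangle=\sum_\xi\langle\phi,\tilde\psi_\xi\rangle\langle\psi_\xi,\phi'\rangle$ for all $\phi,\phi'\in\cD$.
\end{definition}

Duality is a symmetric relation.
The frame of Theorem~\ref{thm:frame} is admissible and dual to itself.
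The pairs in Remark~\ref{rem:needlets} and in \cite[\S4]{KP} are further examples.
The analysis and synthesis operators are
$$
S_{\tilde\psi}f:=\{\langle f,\tilde\psi_\xi\rangle\}_{\xi\in\cX},\qquad T_\psi a:=\sum_{\xi\in\cX}a_\xi\psi_\xi .
$$

By \eqref{vol}, condition \eqref{adm} says that $|\psi_\xi|\le c_\sigma|A_\xi|^{1/2}D_{b^{-j},\sigma}(\cdot,\xi)$ for every $\sigma$.
So Theorem~\ref{thm:calc}(a) and Lemma~\ref{lem:comp} give, for $\theta\in\cC$ and $\delta\le1$ with $\delta\sim b^{-j}$,
\begin{equation}\label{stable}
|\theta(\delta\sL)\psi_\xi(x)|\le c_\sigma|A_\xi|^{1/2}D_{b^{-j},\sigma}(x,\xi)\quad\text{for every }\sigma .
\end{equation}

Put $\Lambda_\xi:=b^j(1+\rho(\xi,x_0))$, and call a sequence {\em tempered} if $|a_\xi|\le c\Lambda_\xi^n$ for some $c,n$.
By doubling, $c^{-1}\Lambda_\xi^{-d}\le|A_\xi|\le c\Lambda_\xi^d$, and so
\begin{equation}\label{summable}
\sum_{\xi\in\cX}\Lambda_\xi^{-2d-1}\le c\sum_{j\ge0}b^{-j(d+1)}\int_M(1+\rho(x,x_0))^{-d-1}d\mu(x)<\infty .
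\end{equation}

\begin{proposition}\label{prop:distr}
$(a)$ If $\{\psi_\xi\}$ is admissible and $a$ is tempered, then $T_\psi a$ converges unconditionally in $\cD'$.

$(b)$ Let $\{\psi_\xi\}$ and $\{\tilde\psi_\xi\}$ be dual. Then $\phi=T_\psi S_{\tilde\psi}\phi$ in $\cD$ for $\phi\in\cD$.
For $f\in\cD'$ the sequence $S_{\tilde\psi}f$ is tempered and $f=T_\psi S_{\tilde\psi}f$ in $\cD'$.

$(c)$ For $f\in\cD'$, $\ph\in\cC$ and $0<\delta\le1$, the function $\ph(\delta\sL)f$ has polynomial growth and
\begin{equation}\label{fubini}
\langle f,\ph(\delta\sL)\phi\rangle=\int_M\ph(\delta\sL)f\cdot\bar\phi\,d\mu,\qquad\phi\in\cD .
\end{equation}
\end{proposition}

\begin{proof}
Take $\theta\in\cC$ equal to $\lambda^{2m}$ on $[b^{-2},b^2]$, or on $[0,b^2]$ when $j=0$.
Then \eqref{stable} gives $|L^m\psi_\xi|\le cb^{2jm}|A_\xi|^{1/2}D_{b^{-j},\sigma}(\cdot,\xi)$
for every integer $m$, with $m\ge0$ when $j=0$. Consequently
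\begin{equation}\label{two}
\cP_N(\psi_\xi)\le c\Lambda_\xi^{2N+d},\qquad|\langle\phi,\psi_\xi\rangle|\le c\Lambda_\xi^{d-N}\cP_N(\phi).
\end{equation}
The first bound follows from $1+\rho(x,x_0)\le(1+\rho(\xi,x_0))(1+b^j\rho(x,\xi))$.
For the second, apply \eqref{decay}, after writing
$\langle\phi,\psi_\xi\rangle=\langle L^N\phi,L^{-N}\psi_\xi\rangle$ if $j\ge1$.

Part (a) follows from \eqref{two} and \eqref{summable}.
These estimates also show that $\sum_\xi\langle\phi,\tilde\psi_\xi\rangle\psi_\xi$ converges absolutely in $\cD$.
By duality its sum differs from $\phi$ by a test function orthogonal to $\cD$, so the sum is $\phi$.
Likewise $\phi=\sum_\xi\langle\phi,\psi_\xi\rangle\tilde\psi_\xi$ in $\cD$.
Pairing $f$ with this series gives $f=T_\psi S_{\tilde\psi}f$.
The coefficients of $f$ are tempered by \eqref{two}, since $|\langle f,\cdot\rangle|\le c\cP_N$ for some $N$.

For (c), expand $f=\sum a_\xi\psi_\xi$ by (b), using for instance the frame of Theorem~\ref{thm:frame}.
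Then $\ph(\delta\sL)f(x)=\sum a_\xi\ph(\delta\sL)\psi_\xi(x)$.
By \eqref{column}, \eqref{two} and \eqref{summable}, the sum of the absolute values of these terms has polynomial growth.
So we may integrate against $\bar\phi$ term by term, and \eqref{fubini} holds for each $\psi_\xi$.
\end{proof}

\section{Besov and Triebel-Lizorkin spaces}

\subsection{The spaces and their frame decomposition}
Let $\ph_0,\ph\in\cC$ vanish on $[0,\infty)$ outside $[0,2]$ and $[1/2,2]$, respectively.
Put $\ph_\nu:=\ph(2^{-\nu}\cdot)$ for $\nu\ge1$, and assume that $\sum_{\nu\ge0}\ph_\nu^2>0$ everywhere.
The even extensions of the cut-off functions used in \cite{KP} satisfy these conditions.

We treat the four scales together. Let $s\in\R$ and $0<p,q\le\infty$.
Let $Y=\ell^q(L^p)$ in the Besov case, and $Y=L^p(\ell^q)$ with $p<\infty$ in the Triebel-Lizorkin case. Let
$$
w_\delta(x):=\delta^{-s}\quad\text{(classical case)}\qquad\text{or}\qquad
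w_\delta(x):=|B(x,\delta)|^{-s/d}\quad\text{(nonclassical case)}.
$$
In both cases \eqref{vol} gives
\begin{equation}\label{weight}
w_{\delta'}(x)\le c(1+\rho(x,y)/\delta)^{|s|}w_\delta(y)\quad\text{if }\delta'\sim\delta .
\end{equation}

\begin{definition}
The space $X$, which is $B^s_{pq}$, $\tilde B^s_{pq}$, $F^s_{pq}$ or $\tilde F^s_{pq}$ according to the case,
consists of all $f\in\cD'$ with
$$
\|f\|_X:=\big\|\{w_{2^{-\nu}}\,\ph_\nu(\sL)f\}_{\nu\ge0}\big\|_Y<\infty .
$$
For a family of functions $\{g_\xi\}_{\xi\in\cX}$ put $w_\xi:=w_{b^{-j}}(\xi)$ and let $\cN(\{g_\xi\})$ be
$$
\Big(\sum_{j\ge0}\Big[\sum_{\xi\in\cX_j}\|w_\xi g_\xi\|_p^p\Big]^{q/p}\Big)^{1/q}
\qquad\text{or}\qquad
\Big\|\Big(\sum_{\xi\in\cX}|w_\xi g_\xi|^q\Big)^{1/q}\Big\|_p
$$
in the Besov and Triebel-Lizorkin case, respectively, with suprema for infinite exponents.
The sequence space $\sx$ is defined by $\|a\|_\sx:=\cN(\{a_\xi\tONE_\xi\})<\infty$.
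\end{definition}

Since $|A_\xi|\sim|B(\xi,b^{-j})|$, the spaces $\sx$ are the spaces
$b^s_{pq}$, $\tilde b^s_{pq}$, $f^s_{pq}$, $\tilde f^s_{pq}$ of \cite{KP}.
As the sets $A_\xi$ of one level are disjoint,
\begin{equation}\label{step}
\|a\|_\sx\sim\big\|\{w_{b^{-j}}h_j\}_{j\ge0}\big\|_Y,\qquad h_j:=\sum_{\xi\in\cX_j}|a_\xi|\tONE_\xi .
\end{equation}

\begin{theorem}\label{thm:main}
Let $\{\psi_\xi\}$ and $\{\tilde\psi_\xi\}$ be dual admissible systems,
for example $\psi_\xi=\tilde\psi_\xi$ from Theorem~\ref{thm:frame}.
In each of the four cases, and for all indices, the operators
$S_{\tilde\psi}:X\to\sx$ and $T_\psi:\sx\to X$ are bounded and $T_\psi S_{\tilde\psi}=I$.
A distribution $f$ belongs to $X$ if and only if $S_{\tilde\psi}f\in\sx$, and in that case
\begin{equation}\label{equiv}
\|f\|_X\sim\|S_{\tilde\psi}f\|_\sx\sim\cN\big(\{\langle f,\tilde\psi_\xi\rangle\psi_\xi\}\big).
\end{equation}
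The two systems may be interchanged. In particular, $X$ does not depend on the choice of $\ph_0$ and $\ph$.
\end{theorem}

The proof rests on one lemma. Fix $0<r<\min\{1,p,q\}$ and put $N:=(2d+1)/r$.

\begin{lemma}\label{lem:peetre}
Let $h\ge0$ be measurable and of polynomial growth, and suppose that
\begin{equation}\label{sub}
h(y)\le c_1\int_ME_{\delta,\kappa}(y,z)h(z)\,d\mu(z)\quad\text{for all }y\in M.
\end{equation}
Then, with constants independent of $h$ and $\delta$,
\begin{equation}\label{peetre}
h(y)\le c(1+\rho(x,y)/\delta)^N\cM_rh(x),\qquad x,y\in M .
\end{equation}
Moreover, if $\delta'\sim\delta$ and $\sigma\ge N+|s|+3d+1$, then
\begin{equation}\label{dom}
w_{\delta'}(x)\int_MD_{\delta,\sigma}(x,y)h(y)\,d\mu(y)\le c\,\cM_r(w_\delta h)(x).
\end{equation}
\end{lemma}

\begin{proof}
Put $e(y,z):=\exp\{-\frac\kappa2(\rho(y,z)/\delta)^\beta\}$ and $G(y):=\sup_ue(y,u)h(u)$.
This supremum is finite because $h$ has polynomial growth.
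We have $E_{\delta,\kappa}(u,z)\le c\,e(u,z)/|B(z,\delta)|$ and $e(y,u)e(u,z)\le e(y,z)$. So \eqref{sub} gives
$$
G(y)\le c\int_M\frac{e(y,z)h(z)}{|B(z,\delta)|}\,d\mu(z)
\le cG(y)^{1-r}\int_M\frac{e(y,z)^rh(z)^r}{|B(z,\delta)|}\,d\mu(z).
$$
Hence $h(y)^r\le G(y)^r$ is bounded by a constant times the last integral. Since
$$
e(y,z)^r\le c\big(1+\rho(y,z)/\delta\big)^{-2d-1}
\le c\Big(\frac{1+\rho(x,y)/\delta}{1+\rho(x,z)/\delta}\Big)^{2d+1},
$$
inequality \eqref{peetre} follows from \eqref{annuli}.

By \eqref{weight}, the function $w_\delta h$ satisfies the hypotheses with $\kappa/2$ in place of $\kappa$.
Therefore $w_{\delta'}(x)h(y)\le c(1+\rho(x,y)/\delta)^{N+|s|}\cM_r(w_\delta h)(x)$.
Integrating against $D_{\delta,\sigma}(x,y)$ and using \eqref{Enorm}, we get \eqref{dom}.
\end{proof}

The lemma applies, with $\kappa=1$, to three kinds of functions.
\begin{enumerate}
\item[(1)] The step functions $h_j$ of a tempered sequence, with $\delta=b^{-j}$.
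On each $A_\xi$ such a function equals its own average.
\item[(2)] The functions $|\ph_\nu(\sL)f|$, $f\in\cD'$, with $\delta=2^{-\nu}$.
Indeed, \eqref{fubini} with $\phi=\Phi(2^{-\nu-1}\sL)(\cdot,y)$ and Theorem~\ref{thm:calc}(c) show that
$\ph_\nu(\sL)f$ is reproduced by the kernel of $\Phi(2^{-\nu-1}\sL)$. Theorem~\ref{thm:calc}(b) then gives \eqref{sub}.
\item[(3)] The functions $|\psi_\xi|$, with $\delta=b^{-j}$, since $\psi_\xi=\Phi(b^{-j-2}\sL)\psi_\xi$.
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:main}}
Write $j\approx\nu$ if $(2b^2)^{-1}\le b^j2^{-\nu}\le2b^2$.
Each index is related to a bounded number of others, and $\ph_\nu(\sL)\psi_\xi=0$ unless $j\approx\nu$.
By \eqref{FS} and its scalar version, applying $\cM_r$ to every member of a family
increases $\|\cdot\|_Y$ and $\cN$ by at most a constant factor.
Let $\sigma$ be as in Lemma~\ref{lem:peetre}.

\smallskip
{\em Synthesis.} This step uses only the admissibility of $\{\psi_\xi\}$.
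Let $a\in\sx$. Then $w_\xi|A_\xi|^{1/p-1/2}|a_\xi|\le\|a\|_\sx$, so $a$ is tempered and $f:=T_\psi a\in\cD'$.
By \eqref{stable} and \eqref{shift},
$$
|\ph_\nu(\sL)f(x)|\le\sum_{j\approx\nu}\sum_{\xi\in\cX_j}|a_\xi||\ph_\nu(\sL)\psi_\xi(x)|
\le c\sum_{j\approx\nu}\int_MD_{b^{-j},\sigma}(x,y)h_j(y)\,d\mu(y).
$$
Now \eqref{dom} gives
$$
w_{2^{-\nu}}|\ph_\nu(\sL)f|\le c\sum_{j\approx\nu}\cM_r(w_{b^{-j}}h_j).
$$
Taking norms in $Y$ and using \eqref{step}, we obtain $\|T_\psi a\|_X\le c\|a\|_\sx$.

\smallskip
{\em Analysis.} Let $f\in X$, $a:=S_{\tilde\psi}f$ and $g_\nu:=\ph_\nu(\sL)f$.
Put $\theta_\nu:=\ph_\nu/\sum_k\ph_k^2\in\cC$.
For $\nu\ge2$ we have $\theta_\nu=\theta_2(2^{2-\nu}\cdot)$,
so \eqref{stable} applies uniformly to $\theta_\nu(\sL)\tilde\psi_\xi$ when $j\approx\nu$.
Since $\tilde\psi_\xi=\sum_{\nu\approx j}\ph_\nu(\sL)\theta_\nu(\sL)\tilde\psi_\xi$, identity \eqref{fubini} gives
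$$
a_\xi=\sum_{\nu\approx j}\int_Mg_\nu\cdot\theta_\nu(\sL)\tilde\psi_\xi\,d\mu .
$$
For $x\in A_\xi$ it follows from \eqref{stable} and \eqref{shift} that
$$
h_j(x)=|A_\xi|^{-1/2}|a_\xi|\le c\sum_{\nu\approx j}\int_MD_{2^{-\nu},\sigma}(x,y)|g_\nu(y)|\,d\mu(y).
$$
Now \eqref{dom} gives
$$
w_{b^{-j}}h_j\le c\sum_{\nu\approx j}\cM_r(w_{2^{-\nu}}g_\nu),
$$
and hence $\|S_{\tilde\psi}f\|_\sx\le c\|f\|_X$.

By Proposition~\ref{prop:distr}(b), $T_\psi S_{\tilde\psi}=I$ on all of $\cD'$.
So everything is proved except the last equivalence in \eqref{equiv}.

\smallskip
{\em The last equivalence.} Keep $f\in X$ and $a=S_{\tilde\psi}f$.
By \eqref{peetre} with $h=\tONE_\xi$ and $y=\xi$, and by \eqref{adm}, we have $|\psi_\xi|\le c\cM_r\tONE_\xi$.
Thus $\cN(\{a_\xi\psi_\xi\})\le c\|a\|_\sx$.

For the converse, set
$$
m_\xi:=|A_\xi|^{1/2}\sup_{y\in M}|\psi_\xi(y)|(1+b^j\rho(y,\xi))^{-N}.
$$
By \eqref{peetre} with $h=|\psi_\xi|$ we have $m_\xi\tONE_\xi\le c\cM_r\psi_\xi$, whence
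$$
\|\{m_\xi a_\xi\}\|_\sx\le c\,\cN(\{a_\xi\psi_\xi\}).
$$
Take the geometric mean of \eqref{adm} and the bound $|\psi_\xi(y)|\le m_\xi|A_\xi|^{-1/2}(1+b^j\rho(y,\xi))^N$.
It shows that the system $\{m_\xi^{-1/2}\psi_\xi\}$ is admissible, where the element is read as $0$ if $m_\xi=0$.
Apply the synthesis estimate for this system to $f=\sum_\xi(m_\xi^{1/2}a_\xi)(m_\xi^{-1/2}\psi_\xi)$.
As $m_\xi^{1/2}\le\eps+m_\xi/\eps$ for every $\eps>0$,
$$
\|f\|_X\le c\|\{m_\xi^{1/2}a_\xi\}\|_\sx\le c\eps\|a\|_\sx+\frac c\eps\|\{m_\xi a_\xi\}\|_\sx
\le c\eps\|f\|_X+\frac c\eps\,\cN(\{a_\xi\psi_\xi\}).
$$
Since $\|f\|_X<\infty$, a small $\eps$ gives $\|f\|_X\le c\,\cN(\{a_\xi\psi_\xi\})$. \qed

\begin{thebibliography}{99}

\bibitem{BGK} J.-M. Bouclet, F. Germinet, A. Klein,
Sub-exponential decay of operator kernels for functions of generalized Schr\"odinger operators,
Proc. Amer. Math. Soc. 132 (2004), 2703--2712.

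\bibitem{Bui} T. A. Bui,
A self-dual Dunkl wavelet frame and Besov--Triebel--Lizorkin spaces, arXiv:2610.27391.

\bibitem{CKP} T. Coulhon, G. Kerkyacharian, P. Petrushev,
Heat kernel generated frames in the setting of Dirichlet spaces,
J. Fourier Anal. Appl. 18 (2012), 995--1066.

\bibitem{Dix} J. Dixmier,
Op\'erateurs de rang fini dans les repr\'esentations unitaires, Publ. Math. IH\'ES 6 (1960), 13--25.

\bibitem{DLM} J. Dziuba\'nski, J. Ludwig, C. Molitor-Braun,
Functional calculus in weighted group algebras, Rev. Mat. Complut. 17 (2004), 321--357.

\bibitem{FG} H. G. Feichtinger, K. Gr\"ochenig,
Banach spaces related to integrable group representations and their atomic decompositions, I,
J. Funct. Anal. 86 (1989), 307--340.

\bibitem{FJ} M. Frazier, B. Jawerth,
A discrete transform and decompositions of distribution spaces, J. Funct. Anal. 93 (1990), 34--170.

\bibitem{GP} D. Geller, I. Z. Pesenson,
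Band-limited localized Parseval frames and Besov spaces on compact homogeneous manifolds,
J. Geom. Anal. 21 (2011), 334--371.

\bibitem{GKKP} A. G. Georgiadis, G. Kerkyacharian, G. Kyriazis, P. Petrushev,
Atomic and molecular decomposition of homogeneous spaces of distributions associated to
non-negative self-adjoint operators, arXiv:1805.01444.

\bibitem{GLY} L. Grafakos, L. Liu, D. Yang,
Vector-valued singular integrals and maximal functions on spaces of homogeneous type,
Math. Scand. 104 (2009), 296--310.

\bibitem{Hul} A. Hulanicki,
A functional calculus for Rockland operators on nilpotent Lie groups, Studia Math. 78 (1984), 253--266.

\bibitem{KP} G. Kerkyacharian, P. Petrushev,
Heat kernel based decomposition of spaces of distributions in the framework of Dirichlet spaces,
Trans. Amer. Math. Soc. 367 (2015), 121--189; arXiv:1210.6237.

\bibitem{LYY} L. Liu, D. Yang, W. Yuan,
Besov-type and Triebel--Lizorkin-type spaces associated with heat kernels,
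Collect. Math. 67 (2016), 247--310.

\bibitem{NS} M. Z. Nashed, Q. Sun,
Sampling and reconstruction of signals in a reproducing kernel subspace of $L^p(\R^d)$,
J. Funct. Anal. 258 (2010), 2422--2452.

\bibitem{Pe} J. Peetre,
On spaces of Triebel-Lizorkin type, Ark. Mat. 13 (1975), 123--130.

\bibitem{Ro} L. Rodino,
Linear Partial Differential Operators in Gevrey Spaces, World Scientific, 1993.

\bibitem{RVV} J. L. Romero, J. T. van Velthoven, F. Voigtlaender,
On dual molecules and convolution-dominated operators, J. Funct. Anal. 280 (2021), 108963.

\bibitem{ST} J.-O. Str\"omberg, A. Torchinsky,
Weighted Hardy Spaces, Lecture Notes in Math. 1381, Springer, 1989.

\bibitem{Wh} H. Whitney,
Differentiable even functions, Duke Math. J. 10 (1943), 159--160.

\end{thebibliography}

\end{document}
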